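\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd}
\usepackage{mathptmx}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathcal}
\newcommand{\D}{\mathbf D}
\newcommand{\K}{\mathbf K}
\newcommand{\Ch}{\mathbf{Ch}}
\newcommand{\DM}{\mathbf{DM}^{eff}_{\cc C}(k)}
\newcommand{\Aone}{\mathbb A^1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Products, recollements and the Voevodsky property]{Products, recollements and the Voevodsky property for derived categories of enriched functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{13D09, 14F42, 18D20}
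\keywords{Recollements, Serre localization, enriched functors, triangulated categories of motives}

\begin{abstract}
Garkusha and Jones proved that the strict Voevodsky property gives rise to a recollement for the derived category of a Serre quotient of a category of enriched functors. We give a short proof of their theorem, based on the observation that this property forces the kernel of the localization functor to be closed under products. We also show that both of their compactness assumptions on the quotient can be omitted. As an application, the recollement for Voevodsky's triangulated categories of motives is obtained without using compact objects.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cc C$ be a suitable category of correspondences on smooth schemes over a field $k$. Voevodsky's category of effective motives $\DM$ consists of the complexes of Nisnevich $\cc C$-sheaves with homotopy invariant cohomology~\cite{Voe2}. Garkusha and Jones~\cite{GJ} showed that its embedding into $\D(Shv(\cc C))$ belongs to a recollement whose third term is again the derived category of a Grothendieck category. They deduced this from a general theorem on enriched functors, the main result of~\cite{GJ}. The purpose of this paper is to give a short proof of that theorem.

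Let $\cc V$ be a closed symmetric monoidal Grothendieck category and let $\cc C$ be a small $\cc V$-category. The enriched functors $\cc C\to\cc V$ form a Grothendieck category $[\cc C,\cc V]$ by~\cite{AG}. We call the pair $(\cc C,\cc V)$ \emph{admissible} if it satisfies the standing assumptions of~\cite{GJ}, which are recalled in Definition~\ref{adm}. The functors that vanish on a full $\cc V$-subcategory $\cc A\subset\cc C$ form a localizing subcategory $\cc S_{\cc A}$. Given a second localizing subcategory $\cc Q$, write $\cc S_{\cc A}^{\cc Q}$ for the image of $\cc S_{\cc A}$ in $[\cc C,\cc V]/\cc Q$, and $\cc E_{\cc A}^{\cc Q}$ for the complexes over $[\cc C,\cc V]/\cc Q$ with cohomology in $\cc S_{\cc A}^{\cc Q}$. Let $\cc J_{\cc A}$ be the localizing subcategory generated by $\cc S_{\cc A}$ and $\cc Q$. The \emph{strict Voevodsky property} (Definition~\ref{vprop}) is an abstract form of the strict homotopy invariance theorem of~\cite{Voe1}. Our first result is the following (see Theorem~\ref{main}).

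\begin{thm}\label{intro1}
Let $(\cc C,\cc V)$ be admissible and let $\D([\cc C,\cc V]/\cc Q)$ be compactly generated. If $\cc S_{\cc A}$ has the strict Voevodsky property with respect to $\cc Q$, then there is a recollement
\[
\begin{tikzcd}[column sep=huge]
\cc E_{\cc A}^{\cc Q}\arrow[r,"\iota^{\cc Q}" description]
&{\D([\cc C,\cc V]/\cc Q)}
 \arrow[l,shift right=3,"\iota_L^{\cc Q}"']\arrow[l,shift left=3,"\iota_R^{\cc Q}"]
 \arrow[r,"\lambda^{\cc Q}" description]
&{\D([\cc C,\cc V]/\cc J_{\cc A}).}
 \arrow[l,shift right=3,"\lambda_L^{\cc Q}"']\arrow[l,shift left=3,"\lambda_R^{\cc Q}"]
\end{tikzcd}
\]
Here $\iota^{\cc Q}$ is the inclusion, $\lambda^{\cc Q}$ is degreewise localization at $\cc S_{\cc A}^{\cc Q}$, and $\lambda_R^{\cc Q}$ is given by $\K$-injective resolutions.
\end{thm}

This is~\cite[Theorems~4 and~5.10]{GJ}, where it is assumed in addition that $\cc Q$-localization preserves compact objects. The proof given there starts from explicit compact generators of $\D[\cc C,\cc V]$. It builds an auxiliary recollement from the images of some of them, compares Hom-groups in several derived categories, and finally shows that the subcategory generated by these images is equivalent to $\D([\cc C,\cc V]/\cc J_{\cc A})$.

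We need none of these steps. The only issue is whether $\lambda^{\cc Q}$ has a left adjoint, and by Brown representability it has one as soon as its kernel $\cc E_{\cc A}^{\cc Q}$ is closed under products. The strict Voevodsky property identifies this kernel with the preimage, under a right adjoint, of the complexes in $\D[\cc C,\cc V]$ that are acyclic on $\cc A$. So it suffices to see that certain products of acyclic complexes over $\cc V$ are acyclic, and each of the admissibility conditions gives this at once.

The same description of the kernel proves a statement that involves neither enriched functors nor compact objects (see Theorem~\ref{descent}).

\begin{thm}\label{intro2}
Let $\cc S,\cc Q$ be localizing subcategories of a Grothendieck category $\cc D$, and let $\cc J$ be the localizing subcategory they generate. Suppose that $\cc S$ has the strict Voevodsky property with respect to $\cc Q$. If $\D(\cc D)\to\D(\cc D/\cc S)$ is part of a recollement, then so is $\D(\cc D/\cc Q)\to\D(\cc D/\cc J)$.
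\end{thm}

Combined with the main theorem of~\cite{GJ0}, this removes the remaining compactness assumption on the quotient from Theorem~\ref{intro1} (see Corollary~\ref{nocompact}). It also gives the motivic application~\cite[Theorems~5 and~6.6]{GJ} directly (see Theorem~\ref{motives}).

\begin{thm}\label{intro3}
For every strict $V$-category of correspondences $\cc C$, the inclusion of $\DM$ into $\D(Shv(\cc C))$ is part of a recollement. Its third term is the derived category of the quotient of $Shv(\cc C)$ by the homotopy invariant sheaves, and the left adjoint of the inclusion is the Suslin complex functor $C_*$.
\end{thm}

The tools we use are standard. Proposition~\ref{criterion} belongs to the general theory of Bousfield localization: part~(a) is dual to the usual criterion for smashing localizations~\cite[\S5.5]{Kr}, and part~(b) is in~\cite[\S4.13]{Kr}. Lemma~\ref{join} is contained in~\cite[5.5, 5.6]{GJ}, and we prove it directly. The formula for $\iota_L^{\cc Q}$ in Theorem~\ref{descent} appears at the end of~\cite[Section~5]{GJ} as a consequence of the recollement, whereas here it serves to construct the recollement. Krause~\cite[Section~4]{Kr2} obtains adjoints as similar composites, and Beilinson and Vologodsky~\cite[1.3]{BV} study a related compatibility condition for two localizations. Our contribution is the reduction of the theorem of Garkusha and Jones to Lemmas~\ref{products} and~\ref{kernel}, together with the weaker hypotheses this permits. No result of~\cite{GJ} is used.

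\section{Localization theory}

Subcategories are full and closed under isomorphisms, and complexes are unbounded. Let $\cc G$ be a Grothendieck category. A subcategory of $\cc G$ is \emph{localizing} if it is closed under subobjects, quotients, extensions and direct sums. We shall use three classical facts.

\begin{itemize}
\item[(A)] (\cite[Chapter~III]{Gab}, \cite[X.1]{St}.) For a localizing subcategory $\cc L$, the quotient $\cc G/\cc L$ is a Grothendieck category. We identify it with the subcategory of \emph{$\cc L$-local} objects, that is, those $X$ with $\Hom(\cc L,X)=\Ext^1(\cc L,X)=0$. The inclusion $\cc G/\cc L\subset\cc G$ has an exact left adjoint $X\mapsto X_{\cc L}$ with kernel $\cc L$. Conversely, if an inclusion $\cc G'\subset\cc G$ has a left exact left adjoint, then the kernel $\cc L$ of this adjoint is localizing and $\cc G'=\cc G/\cc L$.

\item[(B)] (\cite[Section~2]{Hov}.) Every complex over $\cc G$ has a quasi-isomorphism to an \emph{injective fibrant} complex, that is, a $\K$-injective complex with injective terms. Morphisms into a $\K$-injective complex are the same in the homotopy category $\K(\cc G)$ and in $\D(\cc G)$. Consequently, the degreewise product of $\K$-injective complexes is their product in $\D(\cc G)$.

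\item[(C)] (Brown representability for the dual, \cite[\S8.6]{Nee}, \cite[\S5.3]{Kr}.) A product-preserving triangulated functor defined on a compactly generated triangulated category has a left adjoint.
\end{itemize}

Fix a localizing subcategory $\cc L\subset\cc G$. Let $\iota:\D_{\cc L}(\cc G)\to\D(\cc G)$ be the inclusion of the complexes with cohomology in $\cc L$, and let $\lambda:\D(\cc G)\to\D(\cc G/\cc L)$ be degreewise localization.

\begin{lemma}\label{right}
The functor $\lambda$ has kernel $\D_{\cc L}(\cc G)$. It has a fully faithful right adjoint $\lambda_R$, which sends a complex over $\cc G/\cc L$ to its $\K$-injective resolution, regarded as a complex over $\cc G$.
\end{lemma}

\begin{proof}
The first claim holds because $H^n(X_{\cc L})=(H^nX)_{\cc L}$. If $I$ is $\K$-injective over $\cc G/\cc L$, then
\[
\Hom_{\K(\cc G)}(X,I)\cong\Hom_{\K(\cc G/\cc L)}(X_{\cc L},I),
\]
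and this group vanishes for acyclic $X$. So $I$ is $\K$-injective over $\cc G$ as well, and the isomorphism can be read in the derived categories. The counit $I_{\cc L}\to I$ is invertible.
\end{proof}

\begin{definition}
We say that $\cc L$ \emph{yields a recollement} if there are adjoint triples $\iota_L\dashv\iota\dashv\iota_R$ and $\lambda_L\dashv\lambda\dashv\lambda_R$ with $\lambda_L$ and $\lambda_R$ fully faithful.
\end{definition}

Since $\iota$ is the inclusion of the kernel of $\lambda$, and adjoints of triangulated functors are triangulated~\cite[5.3.6]{Nee}, the six functors then form a recollement in the usual sense.

\begin{proposition}\label{criterion}
The subcategory $\cc L$ yields a recollement in each of the following cases:
\begin{itemize}
\item[(a)] $\D(\cc G)$ is compactly generated and $\D_{\cc L}(\cc G)$ is closed under products;
\item[(b)] $\iota$ has a left adjoint.
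\end{itemize}
\end{proposition}

\begin{proof}
For $X\in\D(\cc G)$, complete the unit to a triangle
\begin{equation}\label{tri}
\Gamma X\to X\to\lambda_R\lambda X\to\Gamma X[1].
\end{equation}
As $\lambda$ inverts the unit, $\Gamma X\in\D_{\cc L}(\cc G)$. For $Z\in\D_{\cc L}(\cc G)$ we have $\Hom(Z,\lambda_R(-))=0$, whence $\Hom(Z,\Gamma X)\cong\Hom(Z,X)$. Thus $\iota_R=\Gamma$ exists. If $\lambda_L$ exists, it is fully faithful because $\lambda_R$ is~\cite[VII.4, Lemma~1]{MM}, and the dual argument produces $\iota_L$. It therefore suffices to find $\lambda_L$.

(a) Given a family $(X_i)$, the product of the triangles~\eqref{tri} is a triangle~\cite[1.2.1]{Nee} whose first term lies in $\D_{\cc L}(\cc G)$. Hence $\lambda$ inverts the map
\[
\textstyle\prod X_i\to\prod\lambda_R\lambda X_i\cong\lambda_R\prod\lambda X_i.
\]
Its adjoint, the canonical map $\lambda\prod X_i\to\prod\lambda X_i$, is then invertible too. Now apply~(C).

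(b) Given $W\in\D(\cc G/\cc L)$, complete the unit of $\iota_L\dashv\iota$ to a triangle $P\to\lambda_RW\to\iota\iota_L\lambda_RW\to P[1]$. Then $\lambda P\cong W$, and $\Hom(P,Z)=0$ for all $Z\in\D_{\cc L}(\cc G)$. By~\eqref{tri},
\[
\Hom(P,X)\cong\Hom(P,\lambda_R\lambda X)\cong\Hom(W,\lambda X)
\]
naturally in $X$. So we may put $\lambda_LW=P$.
\end{proof}

\section{Products in derived categories of enriched functors}

Let $\cc V$ be a closed symmetric monoidal Grothendieck category and $\cc C$ a small $\cc V$-category. All we need to know about $[\cc C,\cc V]$ is that it is a Grothendieck category~\cite[4.2]{AG} whose limits and colimits are formed pointwise~\cite[6.6.17]{Bor}. For a full $\cc V$-subcategory $\cc A\subset\cc C$, it follows that
\[
\cc S_{\cc A}=\{Y\in[\cc C,\cc V]\mid Y(a)=0\text{ for all }a\in\cc A\}
\]
is localizing, and that $\cc E_{\cc A}:=\D_{\cc S_{\cc A}}([\cc C,\cc V])$ consists of the complexes $Y$ such that $Y(a)$ is acyclic for all $a\in\cc A$. The following are the assumptions of~\cite[4.1]{GJ}.

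\begin{definition}\label{adm}
The pair $(\cc C,\cc V)$ is \emph{admissible} if $\D(\cc V)$ has a set of compact generators $\{P_j\}$ and at least one of the following holds:
\begin{enumerate}
\item the complexes $P_j$ are $\K$-projective;
\item evaluation at each $c\in\cc C$ preserves $\K$-injective complexes;
\item for some model structure on $\Ch(\cc V)$ whose weak equivalences are the quasi-isomorphisms, evaluation at each $c\in\cc C$ takes injective fibrant complexes to fibrant ones.
\end{enumerate}
\end{definition}

\begin{lemma}\label{products}
If $(\cc C,\cc V)$ is admissible, then $\cc E_{\cc A}$ is closed under products in $\D[\cc C,\cc V]$.
\end{lemma}

\begin{proof}
Take a family $(Y_i)$ in $\cc E_{\cc A}$. By~(B) we may assume that the $Y_i$ are injective fibrant, and then their product is formed degreewise and pointwise. Fix $a\in\cc A$. Each $Z_i:=Y_i(a)$ is acyclic, and we must show that the degreewise product $Z=\prod Z_i$ is acyclic.

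In case~(1) we have $\Hom_{\D(\cc V)}(P_j[n],Z)=\prod\Hom_{\K(\cc V)}(P_j[n],Z_i)=0$ for all $j$ and $n$, so $Z$ is acyclic. In case~(2) each $Z_i$ is acyclic and $\K$-injective, hence contractible, so $Z$ is contractible. In case~(3) each $Z_i\to0$ is a trivial fibration, hence so is their product $Z\to0$.
\end{proof}

\section{Recollements and Serre localization}\label{serre}

Let $\cc S$ and $\cc Q$ be localizing subcategories of a Grothendieck category $\cc D$, and let $\cc J$ be the smallest localizing subcategory containing both. Denote by
\[
q:\D(\cc D)\rightleftarrows\D(\cc D/\cc Q):R
\]
the adjoint pair that Lemma~\ref{right} attaches to $\cc Q$, so that $qR\cong\mathrm{id}$. Put $\cc S^{\cc Q}=\{S_{\cc Q}\mid S\in\cc S\}$ and $\cc E=\D_{\cc S}(\cc D)$. Let $\cc E^{\cc Q}\subset\D(\cc D/\cc Q)$ consist of the complexes whose cohomology, computed in $\cc D/\cc Q$, lies in $\cc S^{\cc Q}$.

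\begin{definition}[{\cite[5.1, 5.7]{GJ}}]\label{vprop}
The subcategory $\cc S$ has the \emph{Voevodsky property} with respect to $\cc Q$ if $\cc S^{\cc Q}\subset\cc S$. It has the \emph{strict Voevodsky property} if moreover $R(\cc E^{\cc Q})\subset\cc E$.
\end{definition}

\begin{lemma}\label{join}
If $\cc S$ has the Voevodsky property, then $\cc S^{\cc Q}$ is localizing in $\cc D/\cc Q$ and $(\cc D/\cc Q)/\cc S^{\cc Q}=\cc D/\cc J$.
\end{lemma}

\begin{proof}
Let $\cc J'=\{X\in\cc D\mid X_{\cc Q}\in\cc S\}$. This class is closed under subobjects and extensions, since $X\mapsto X_{\cc Q}$ is left exact as an endofunctor of $\cc D$. An object $X$ lies in $\cc J'$ if and only if it has a subobject $X'\in\cc Q$ with $X/X'\in\cc S$. Indeed, in one direction take for $X'$ the kernel of $X\to X_{\cc Q}$, and in the other use $X_{\cc Q}\cong(X/X')_{\cc Q}\in\cc S$. This second description shows that $\cc J'$ is closed under quotients and direct sums and that $\cc Q\cup\cc S\subset\cc J'\subset\cc J$. Thus $\cc J'=\cc J$. In particular, the $\cc Q$-local objects of $\cc J$ are exactly the objects of $\cc S^{\cc Q}$.

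Since $\cc Q\subset\cc J$, we have $\cc D/\cc J\subset\cc D/\cc Q$. This inclusion has the left exact left adjoint $X\mapsto X_{\cc J}$, whose kernel we have just found to be $\cc S^{\cc Q}$. Now apply~(A).
\end{proof}

\begin{lemma}\label{kernel}
If $\cc S$ has the strict Voevodsky property, then $q(\cc E)\subset\cc E^{\cc Q}$ and
\[
\cc E^{\cc Q}=\{X\in\D(\cc D/\cc Q)\mid RX\in\cc E\}.
\]
\end{lemma}

\begin{proof}
The inclusion $q(\cc E)\subset\cc E^{\cc Q}$ holds because localization is exact. Hence $RX\in\cc E$ implies $X\cong qRX\in\cc E^{\cc Q}$. The converse is the strict Voevodsky property.
\end{proof}

By Lemma~\ref{join} we have $\cc E^{\cc Q}=\D_{\cc S^{\cc Q}}(\cc D/\cc Q)$, and Lemma~\ref{right} provides
\begin{equation}\label{seq}
\cc E^{\cc Q}\xrightarrow{\ \iota^{\cc Q}\ }\D(\cc D/\cc Q)\xrightarrow{\ \lambda^{\cc Q}\ }\D(\cc D/\cc J)
\end{equation}
together with the right adjoint $\lambda_R^{\cc Q}$ given by $\K$-injective resolutions. For $\cc D=[\cc C,\cc V]$ and $\cc S=\cc S_{\cc A}$, these are the functors named in Theorem~\ref{intro1}. We can now prove that theorem.

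\begin{theorem}\label{main}
Let $(\cc C,\cc V)$ be admissible, let $\cc A\subset\cc C$ be a full $\cc V$-subcategory, and let $\cc Q\subset[\cc C,\cc V]$ be a localizing subcategory such that $\D([\cc C,\cc V]/\cc Q)$ is compactly generated. If $\cc S_{\cc A}$ has the strict Voevodsky property with respect to $\cc Q$, then
\[
\cc E_{\cc A}^{\cc Q}\xrightarrow{\ \iota^{\cc Q}\ }\D([\cc C,\cc V]/\cc Q)\xrightarrow{\ \lambda^{\cc Q}\ }\D([\cc C,\cc V]/\cc J_{\cc A})
\]
is part of a recollement, in which $\lambda_R^{\cc Q}$ is given by $\K$-injective resolutions.
\end{theorem}

\begin{proof}
By Lemma~\ref{kernel}, $\cc E_{\cc A}^{\cc Q}$ is the preimage of $\cc E_{\cc A}$ under $R$. The right adjoint $R$ preserves products, and $\cc E_{\cc A}$ is closed under products by Lemma~\ref{products}. So $\cc E_{\cc A}^{\cc Q}$ is closed under products, and Proposition~\ref{criterion}(a) applies to $\cc S_{\cc A}^{\cc Q}\subset[\cc C,\cc V]/\cc Q$.
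\end{proof}

The rest of the paper concerns the refinements stated in the introduction. We return to an arbitrary Grothendieck category $\cc D$.

\begin{theorem}\label{descent}
Suppose that $\cc S$ has the strict Voevodsky property with respect to $\cc Q$, and that the inclusion $\cc E\subset\D(\cc D)$ has a left adjoint $L$. Then~\eqref{seq} is part of a recollement. Moreover, $\iota_L^{\cc Q}q\cong qL$, and so $\iota_L^{\cc Q}\cong qLR$.
\end{theorem}

\begin{proof}
Let $F\in\D(\cc D)$ and $Y\in\cc E^{\cc Q}$. By Lemma~\ref{kernel}, $qLF\in\cc E^{\cc Q}$ and $RY\in\cc E$. Therefore
\[
\Hom(qLF,Y)\cong\Hom(LF,RY)\cong\Hom(F,RY)\cong\Hom(qF,Y),
\]
naturally in $F$ and $Y$. Taking $F=RX$, we see that $qLR$ is left adjoint to $\iota^{\cc Q}$. The same isomorphisms then give $\iota_L^{\cc Q}q\cong qL$, and Proposition~\ref{criterion}(b) gives the recollement.
\end{proof}

\begin{corollary}\label{nocompact}
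Theorem~\ref{main} remains true without the assumption that $\D([\cc C,\cc V]/\cc Q)$ is compactly generated.
\end{corollary}

\begin{proof}
For an admissible pair, $\D[\cc C,\cc V]$ is compactly generated by~\cite[6.2]{GJ0}. By Lemma~\ref{products} and Proposition~\ref{criterion}(a), the inclusion of $\cc E_{\cc A}$ has a left adjoint. Now apply Theorem~\ref{descent}.
\end{proof}

For $\cc Q=0$ the corollary gives the recollement of~\cite[4.12]{GJ}. The recollement of~\cite[Theorem~3]{GJ} follows, since restriction identifies $[\cc C,\cc V]/\cc S_{\cc A}$ with $[\cc A,\cc V]$ by~\cite[5.3]{AG}.

\section{Recollements for categories of motives}

In this section $\cc C$ is a strict $V$-category of correspondences over a field $k$ in the sense of~\cite[Section~2]{Gar}. It is a preadditive category equipped with a functor $Sm/k\to\cc C$ that is the identity on objects. A $\cc C$-presheaf is an additive contravariant functor from $\cc C$ to Abelian groups, and it is a $\cc C$-sheaf if its restriction to $Sm/k$ is a Nisnevich sheaf. These form categories $Pre(\cc C)$ and $Shv(\cc C)$. We use the following parts of the definition.
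\begin{itemize}
\item[(C1)] For an elementary Nisnevich square with corners $U',U,X',X$, the sequence
\[
0\to\cc C(-,U')_{nis}\to\cc C(-,U)_{nis}\oplus\cc C(-,X')_{nis}\to\cc C(-,X)_{nis}\to0
\]
is exact.
\item[(C2)] For $F\in Pre(\cc C)$, the sheaf $F_{nis}$ has a unique $\cc C$-presheaf structure compatible with $F\to F_{nis}$.
\item[(C3)] The category $Sm/k$ acts on $\cc C$, so that $F(-\times U)$ is a $\cc C$-presheaf, functorially in $F$ and $U$.
\item[(C4)] If $F\in Pre(\cc C)$ is homotopy invariant, then $H^p_{nis}(X,F_{nis})\to H^p_{nis}(X\times\Aone,F_{nis})$ is bijective for all $X$ and all $p\geq0$.
\end{itemize}

For a morphism $f:F\to G$ of $\cc C$-presheaves, $f_{nis}$ is again such a morphism. To see this, apply the uniqueness in~(C2) to $F\oplus G$ and its automorphism $(x,y)\mapsto(x,y+f(x))$. Sheafification is therefore a left exact left adjoint to $Shv(\cc C)\subset Pre(\cc C)$. If $\cc Q$ denotes its kernel, then $Shv(\cc C)=Pre(\cc C)/\cc Q$ by~(A).

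We apply Section~\ref{serre} with $\cc D=Pre(\cc C)$ and with $\cc S=\cc S_{\Aone}$, the subcategory of homotopy invariant presheaves. It is localizing, being the common kernel of the functors $F\mapsto F(X\times\Aone)/F(X)$, which are exact and preserve direct sums. The case $p=0$ of~(C4) is the Voevodsky property. Hence $\cc S_{\Aone}^{\cc Q}$ consists of the homotopy invariant $\cc C$-sheaves, and $\cc E^{\cc Q}=\DM$.

The hypotheses of Theorem~\ref{descent} follow from standard arguments of Suslin, Voevodsky and Morel~\cite{Mor,SV,Voe2}, which we include for completeness.

\begin{lemma}\label{strict}
The subcategory $\cc S_{\Aone}$ has the strict Voevodsky property with respect to $\cc Q$.
\end{lemma}

\begin{proof}
Let $I$ be an injective fibrant complex of $\cc C$-sheaves whose cohomology sheaves $\cc H^n$ are homotopy invariant. We must show that $I(X)\to I(X\times\Aone)$ is a quasi-isomorphism for all $X$. We have $I(\emptyset)=0$, and mapping~(C1) into the injective terms of $I$ gives exact sequences
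\[
0\to I(X)\to I(U)\oplus I(X')\to I(U')\to0.
\]
By the Nisnevich form of the Brown--Gersten theorem (\cite[\S3.1]{MV}; see~\cite[3.3.2]{CD} for unbounded complexes), a complex of presheaves with these two properties computes its own Nisnevich hypercohomology. The Nisnevich cohomological dimension of $X$ is at most $\dim X$~\cite[3.1.8]{MV}, so the hypercohomology spectral sequence
\[
E_2^{p,n}=H^p_{nis}(X,\cc H^n)\Longrightarrow H^{p+n}(I(X))
\]
converges strongly (see~\cite[\S0]{SV}). By~(C4) the projection $X\times\Aone\to X$ induces an isomorphism on $E_2$, and hence on the abutments.
\end{proof}

For a complex $F$ of $\cc C$-presheaves, the \emph{Suslin complex} $C_*F$ is the direct sum total complex of the simplicial object $n\mapsto F(-\times\Delta^n)$. Let $\eta_F:F\to C_*F$ be the inclusion of the column $n=0$.

\begin{lemma}\label{suslin}
The functor $C_*$ is left adjoint to the inclusion $\cc E\subset\D(Pre(\cc C))$.
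\end{lemma}

\begin{proof}
Filtering by $n$ shows that a map of simplicial objects that is a quasi-isomorphism for each $n$ induces a quasi-isomorphism of total complexes. Thus $C_*$ preserves quasi-isomorphisms. Comparison with the constant simplicial object shows likewise that $\eta_Y$ is a quasi-isomorphism for $Y\in\cc E$.

The prism decomposition of $\Delta^n\times\Aone$ gives a homotopy between the restrictions $C_*F(X\times\Aone)\rightrightarrows C_*F(X)$ to $0$ and $1$. It is natural in the presheaf, and so applies to complexes $F$ as well. It follows that $C_*F\in\cc E$ (see~\cite[2.16--2.19]{MVW}). Hence $\eta_{C_*F}$ is a quasi-isomorphism. So is $C_*\eta_F$, which on sections differs from $\eta_{C_*F}$ by the interchange of the factors of $\Delta^m\times\Delta^n$.

Now let $Y\in\cc E$ and work in the derived category. Every $f:F\to Y$ factors through $\eta_F$, namely $f=\eta_Y^{-1}\circ C_*f\circ\eta_F$. If $g:C_*F\to Y$ satisfies $g\eta_F=0$, then $C_*g=0$ because $C_*\eta_F$ is invertible, and so $g=\eta_Y^{-1}\circ C_*g\circ\eta_{C_*F}=0$. The factorization is therefore unique.
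\end{proof}

\begin{theorem}\label{motives}
For every strict $V$-category of correspondences $\cc C$ there is a recollement
\[
\begin{tikzcd}[column sep=huge]
{\DM}\arrow[r,"\iota^{\cc Q}" description]
&{\D(Shv(\cc C))}
 \arrow[l,shift right=3,"C_*"']\arrow[l,shift left=3,"\iota_R^{\cc Q}"]
 \arrow[r,"\lambda^{\cc Q}" description]
&{\D(Shv(\cc C)/\cc S_{\Aone}^{\cc Q}).}
 \arrow[l,shift right=3,"\lambda_L^{\cc Q}"']\arrow[l,shift left=3,"\lambda_R^{\cc Q}"]
\end{tikzcd}
\]
Here $\iota^{\cc Q}$ is the inclusion, $\lambda^{\cc Q}$ is degreewise localization at $\cc S_{\Aone}^{\cc Q}$, and $\lambda_R^{\cc Q}$ is given by $\K$-injective resolutions.
\end{theorem}

\begin{proof}
By Lemmas~\ref{strict} and~\ref{suslin}, Theorem~\ref{descent} applies with $L=C_*$. It gives the recollement and an isomorphism $\iota_L^{\cc Q}q\cong qC_*$. If $F$ is a complex of sheaves, regarded as a complex of presheaves, then $qF=F$ and $qC_*F$ is the Suslin complex of $F$ formed in $Shv(\cc C)$. This identifies $\iota_L^{\cc Q}$ with $C_*$.
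\end{proof}

\end{document}
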